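\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\eu}{eu}

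\begin{document}
\title[Equivariant special values and the functional equation]{Equivariant special value conjectures and the functional equation for tame covers of arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flach and Morin proved that their special value conjecture for the Zeta function of a proper regular arithmetic scheme $\X$ is compatible with the functional equation. We extend this theorem, with coefficients in $\bz[G]$, to the $L$-functions attached to a tame action of a finite group $G$ on $\X$. The fibres on which $G$ does not act freely are assumed to have normal crossings and tame multiplicities; the other fibres are arbitrary.
\end{abstract}
\maketitle

\section{Introduction}

Let $\X$ be a regular scheme of pure dimension $d$, proper and flat over $\Spec(\bz)$. In \cite{FM18} Flach and Morin proposed a formula for the leading coefficient $\zeta^*(\X,n)$ at an integer $n$. In \cite[Thm. 1.4]{FM20} they showed that the functional equation makes the formulas at $n$ and $d-n$ equivalent. If a finite group $G$ acts on $\X$, then $\zeta(\X,s)=\prod_\chi L(\chi,s)^{\chi(1)}$, and the formalism of \cite{BF} leads to a finer conjecture. It describes the individual leading coefficients $L^*(\chi,n)$ together with congruences between them. In this article we prove the compatibility theorem for the finer conjecture, see Thm. \ref{thm:fe}. It is deduced from two unconditional results, Thms. \ref{thm:period} and \ref{thm:x}.

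We assume throughout that every orbit lies in an affine open and that the action is \emph{tame}: the inertia group of each closed point has order prime to the residue characteristic. An element of prime order $p$ then fixes no point over $p$, hence by properness no point of $X:=\X_\bq$. So $X$ is a $G$-torsor over $Y:=X/G$. The main theorems also use the following condition.

\medskip
\noindent{\bf (T)} There is a number field $K$ and a $G$-invariant morphism $\X\to\Spec(\co_K)$ such that for each maximal ideal $\fp$, of residue characteristic $p$, either
\begin{itemize}
\item[a)] $G$ acts freely on the fibre over $\fp$, or
\item[b)] this fibre is a divisor $\sum N_iD_i$ with $p\nmid N_i$, where the $D_i$ are smooth, $G$-stable, possibly disconnected, and cross normally.
\end{itemize}

\medskip
Condition (T) holds for every free action, in particular for $G=1$. It holds for tame extensions of number rings. It also holds for $\X_0\otimes\co_L$, where $\X_0$ is any proper flat regular scheme and $L/\bq$ is a tame Galois extension ramified only where $\X_0$ is smooth.

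\subsection{The equivariant conjecture}\label{conjecture}
Fix a prime $\ell$ and an isomorphism $\bc\cong\bc_\ell$. Both are arbitrary. Let $R_G$ be the character ring of $G$ and $\cH=\Hom(R_G,\bc^\times)$. For a $G$-module $M$ let $M_\chi$ be the multiplicity space of $\chi$ in its complexification. Let $U\subset\cH$ consist of the functions $\chi\mapsto\det(a|P_\chi)$, where $a$ is an automorphism of a finitely generated projective $\bz_\ell[G]$-module $P$. Then $\cH/U=K_0(\bz_\ell[G],\bc_\ell)$. We write $\equiv$ for equality in this group, and $\pm$ for an unspecified homomorphism $R_G\to\{\pm1\}$. We put $x^\#(\chi)=x(\bar\chi)$ and $c^{\deg}(\chi)=c^{\chi(1)}$.

A perfect complex $C$ of $\bz_\ell[G]$-modules, with a trivialization $\lambda$ of the determinant of $C\otimes\bc$, has a class $[C,\lambda]\in\cH/U$. We normalize it so that $\lambda([C,\lambda]\cdot\bz_\ell)=\det C$ when $G=1$. Complexes over $\bz[G]$ are tacitly tensored with $\bz_\ell$. Duals $C^*$ carry the contragredient action, and $\eu$ denotes Euler characteristics.

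For a prime $p$ and an auxiliary prime $\ell'\neq p$ put
\[V=R\Gamma(X_{\bar\bq},\bq_{\ell'}),\qquad W_p=R\Gamma(\X_{\bar\bF_p},\bq_{\ell'}).\]
The traces of the product of $G$ with the Weil group at $p$ are rational and independent of $\ell'$ (apply \cite{Oc} and the trace formula to unramified twists of $\X$). So we may view $V$ and $W_p$ as virtual complex representations. With $F$ the geometric Frobenius, define
\[L(\chi,s)=\prod_p\det(1-Fp^{-s}|W_{p,\chi})^{-1}.\]
Let $S$ be the set of primes $p\ne\ell$ over which the action is not free.

By the \emph{standard assumptions} we mean those of \cite[Thm. 1.4]{FM20}, namely $\mathbf L(\overline\X_{et},m)$ and $\mathbf B(\X,m)$ for $m=n,d-n$, and $\mathbf{AV}(\overline\X_{et},n)$, together with three supplements which are empty for $G=1$:
\begin{itemize}
\item the product in $\mathbf{AV}$ is $G$-equivariant in the derived sense;
\item along the fibres over $S$ the cycle maps $\bz/\ell^r(m)\to\mu_{\ell^r}^{\otimes m}$ are multiplicative isomorphisms;
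\item if $\ell=2$, then $G$ acts freely on $\X_\infty=\X(\bc)/G_\br$.
\end{itemize}
Let $R\Gamma_c(n)$ be the $\bz_\ell(n)$-cohomology of $\X[1/S]$ with compact support in $\overline\X$. It is perfect over $\bz_\ell[G]$, because the Sylow $\ell$-subgroups act freely on $\X[1/S]$ and on $\X_\infty$. By \cite[\S3]{FM18} there is an exact triangle
\[R\Gamma_c(n)\to R\Gamma_{W,c}(\X,\bz(n))\otimes\bz_\ell\to\bigoplus_{p\in S}R\Gamma(\X_{\bF_p},\bz_\ell(n)).\]
Rationally the local terms are $\Fib(1-F|W_p(n))$, and we trivialize their determinants by the identity of $W_p(n)$. The trivialization $\lambda_\infty$ of \cite{FM18} is built from $G$-equivariant maps. So we obtain, up to sign at each $\chi$, a trivialization $\lambda_\infty$ of the determinant of
\[\Delta(n):=R\Gamma_c(n)\oplus R\Gamma_{dR}(\X/\bz)/F^n.\]
Finally put $C(n)=\prod_{i\le n-1}(n-1-i)!^{(-1)^{i+1}\eu(Y,\Omega^i)}$ and
\[T(n):=[\Delta(n),\lambda_\infty]\cdot L^*(\,\cdot\,,n)\cdot C(n)^{-\deg}.\]

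\begin{conj}\label{conj:main} One has $T(n)\equiv\pm1$.\end{conj}

For $G=1$, the totality of these statements over all $\ell$ and all isomorphisms $\bc\cong\bc_\ell$ is \cite[Conj. 1.1]{FM20}.

\subsection{Statement of the main result}
Let $\epsilon_{0,p}(\chi,s)$ be Deligne's constant $\epsilon_0(V_\chi\otimes|\cdot|^s,\psi_p,dx)$ \cite[\S5]{De}, for the standard additive character of $\bq_p$ and the self-dual measure. Put
\[w_p(\chi,s)=\det(-Fp^{-s}|W_{p,\chi}),\qquad \epsilon_p=\epsilon_{0,p}/w_p,\qquad \epsilon_f=\prod_p\epsilon_p,\qquad w_S=\prod_{p\in S}w_p.\]
Let $L_\infty(\chi,s)$ and $\epsilon_\infty(\chi)$ be the usual archimedean factors of the virtual Hodge structure $R\Gamma(X(\bc),\bc)_\chi$, and let $\epsilon=\epsilon_\infty\epsilon_f$. We write $\epsilon(n)$ for $\epsilon(\,\cdot\,,n)\in\cH$, and similarly for the other factors.

The Betti--de Rham comparison defines the \emph{period}
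\[\cP(\X):=[R\Gamma_{dR}(\X/\bz)/F^d\oplus R\Gamma(X(\bc),\bz)[1],\mathrm{comp}]\in\cH/U.\]
It expresses a de Rham basis in terms of a Betti basis. Put $t=(d-1)\eu(Y(\bc))/2\in\bz$.

\begin{thm}\label{thm:period} If {\rm(T)} holds, then
$\ \cP(\X)\cdot\epsilon_f(d)\cdot w_S(d)\equiv(2\pi i)^{t\deg}$.
\end{thm}

There is no sign ambiguity here and no restriction at $\ell=2$. Next consider
\begin{align*}\Xi(n):={}&R\Gamma_W(\X_\infty,\bz(n))\oplus\big(R\Gamma_{dR}(\X/\bz)/F^n\big)[1]\\
&\oplus R\Gamma_W(\X_\infty,\bz(d-n))^*\oplus\big(R\Gamma_{dR}(\X/\bz)/F^{d-n}\big)^*[1].\end{align*}
Duality for Deligne cohomology gives a trivialization $\xi_\infty$ of its determinant \cite[Lemma 5.1]{FM20}. We define $x_\infty(n)^{2}:=[\Xi(n),\xi_\infty]^{-1}$.

\begin{thm}\label{thm:x} Assume {\rm(T)}, and if $\ell=2$ assume that $G$ acts freely on $\X_\infty$. Then for all $n\in\bz$
\[x_\infty(n)^2\equiv\pm\frac1{\epsilon(n)\,w_S(n)}\cdot\frac{L^*_\infty(n)}{L^*_\infty(d-n)^\#}\cdot\left(\frac{C(n)}{C(d-n)}\right)^{\deg}.\]
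\end{thm}

For $G=1$ one has $\epsilon(n)=\pm A(\X)^{d/2-n}$, and this is \cite[Thm. 1.2]{FM20}. Put $\Lambda=L\cdot L_\infty$.

\begin{conj}[Functional Equation]\label{conj:fe} The functions $L(\chi,s)$ are meromorphic on $\bc$ and $\Lambda(\chi,s)=\pm\epsilon(\chi,s)\Lambda(\bar\chi,d-s)$.\end{conj}

\begin{thm}\label{thm:fe} Assume {\rm(T)}, the standard assumptions and Conjecture \ref{conj:fe}. Then $T(n)\equiv\pm T(d-n)^\#$. In particular Conjecture \ref{conj:main} holds at $n$ if and only if it holds at $d-n$.\end{thm}

For $d=1$, Thm. \ref{thm:period} is the theorem of Fr\"ohlich and Taylor \cite{Fr,Ta} in the form given by Bley and Burns \cite{BB}. In higher dimension, Chinburg, Erez, Pappas and Taylor related $\epsilon$-constants to the image of de Rham cohomology in the class group of $\bz[G]$ \cite{CEPT}. Chinburg, Pappas and Taylor obtained a metrized version for symplectic characters \cite{CPT}. Both papers make normal crossings hypotheses, and the idea of reducing to arithmetic curves comes from them. Saito and Terasoma computed determinants of periods modulo the multiplicative groups of the fields of definition \cite{ST}. Thm. \ref{thm:period} determines the period modulo $U$, at all characters simultaneously. The later reformulation of \cite{FM20} by Morin \cite{Mo} absorbs the factorials into topological Hochschild homology and concerns the case $G=1$.

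We expect Thm. \ref{thm:period} for every tame action, but we have not been able to remove (T). Our results on periods (sections \ref{periods} and \ref{fixed}) do not use it; it is needed for the local constants. We also do not determine the signs in Thms. \ref{thm:x} and \ref{thm:fe}, or remove their restriction at $\ell=2$.

\subsection{Outline of this article}
In section \ref{periods} we compute the period determinant of a Lefschetz pencil exactly and reduce $\cP(\X)$ to arithmetic curves. In section \ref{fixed} we obtain a fixed point formula for the $\ell$-adic valuation of $\cP(\X)$. In section \ref{local} we prove the matching formula for $\epsilon_\ell$ and compute the conductor. The three theorems are proved in section \ref{main}.

\section{Periods and zero cycles}\label{periods}

\subsection{Notations}
Let $v$ be the valuation on $\bc\cong\bc_\ell$ with $v(\ell)=1$. For $x\in\cH$ define the class function $\nu(x)=\sum_\chi v(x(\chi))\chi$, the sum being over the irreducible characters. We write $x\approx y$ if $(x/y)(\chi)=c^{\chi(1)}\det\chi(g)$ for some $c\in\bc^\times$ and $g\in G$.

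Let $\bq_\ell^t$ be the maximal tame extension of $\bq_\ell$ and $\co^t$ its ring of integers. Define $U^t$ like $U$, using $\co^t[G]$. Let $\cV\subset\cH$ be generated by $U^t$, the functions $c^{\deg}$ for $c\in\bc^\times$, and the functions $a^{\langle\Phi,\cdot\rangle}$, where $a\in(\bq_\ell^t)^\times$ and $\Phi$ is the character of a projective $\co^t[G]$-module. An automorphism $\sigma$ of $\bc$ acts on $\cH$ by $(\sigma x)(\chi)=\sigma(x(\sigma^{-1}\chi))$.

\begin{lem}\label{criterion} Let $x\in\cV$ satisfy $\nu(x)(g)=0$ for all $g\neq1$ of order prime to $\ell$. If $x_0=x/x(\one)^{\deg}$ is fixed by $\mathrm{Gal}(\bar\bq_\ell/\bq_\ell)$, then $x_0\in U$.\end{lem}

\begin{proof} We can write $x_0=u\cdot\pi^{\langle\Phi,\cdot\rangle}$ with $u\in U^t$, $\pi$ a uniformizer of a finite tame extension, and $\Phi$ a virtual projective character. Then $\Phi$ vanishes on $\ell$-singular elements and, by hypothesis, on all other $g\ne1$. Since $x_0(\one)=1$ we get $\Phi=0$. So $x_0\in U^t$. Taylor's fixed point theorem (\cite{Ta}, \cite[Thm. 10A]{Fr}) says that the Galois invariants of $U^t$ are $U$.\end{proof}

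\subsection{The period determinant of a pencil}
Let $Y'$ be a smooth projective complex variety of pure dimension $m\ge1$. Let $f:Y'\to\mathbb P^1$ have a finite set $\Sigma$ of critical points, all nondegenerate and not lying on the fibres $Y_0$, $Y_\infty$. Let $\F$ be a local system of rank $r$ with associated flat bundle $(\mathcal E,\nabla)$, and put
\[\M^i=\Omega^i_{Y'}(\log(Y_0+Y_\infty))(-Y_0)\otimes\mathcal E,\qquad\omega=df/f.\]
The complex $(\M^\bullet,\nabla)$ computes $R\Gamma(Y'-Y_\infty,Y_0;\F)$.

Join the critical values to $0$ by paths which are disjoint away from $0$, radial near their ends, and along which the absolute value strictly decreases. Let $\Delta_y$, for $y\in\Sigma$, be the corresponding oriented Lefschetz thimbles. Integration over them gives an isomorphism
\[I_0:R\Gamma(\M^\bullet,\nabla)\xrightarrow{\sim}\F_\Sigma[-m],\qquad\F_\Sigma:=\bigoplus_{y\in\Sigma}\F_y.\]
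On the other hand, the section $\omega$ of $\Omega^1(\log(Y_0+Y_\infty))$ has simple zeros at $\Sigma$ and no other zeros. After choosing a basis of each line $\Omega^m_y$, the Koszul complex $(\M^\bullet,\omega\wedge)$ is therefore quasi-isomorphic to $\F_\Sigma[-m]$. The Hodge filtration identifies the determinants of cohomology of both complexes with
\[\lambda=\bigotimes_i{\det}R\Gamma(\M^i)^{(-1)^i}.\]
Thus $I_0$ defines an automorphism of $\det\F_\Sigma$, that is, a number $\Pi\in\bc^\times$.

By Laplace's method, for a smooth form $\alpha$ of type $(m,0)$ and $n\to\infty$,
\begin{equation}\label{laplace}\int_{\Delta_y}f^n\alpha=f(y)^nn^{-m/2}\big(c_y\,\alpha(y)+o(1)\big),\end{equation}
where $c_y\ne0$ is a Gaussian integral which does not depend on $\F$. For a smooth $m$-form of any type the integral is $O(|f(y)|^nn^{-m/2})$.

\begin{prop}\label{pencil} One has $\Pi=\prod_{y\in\Sigma}c_y^{\,r}$.\end{prop}

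The method of proof, a difference equation combined with stationary phase, goes back to Varchenko \cite{Va} and Loeser--Sabbah \cite{LS}.

\begin{proof} Let $K_s=(\M^\bullet,\nabla+s\omega)$, a complex over $\bc[s]$. The Hodge filtration identifies its determinant of cohomology with $\lambda\otimes\bc[s]$. Consider
\[K_s\ \supset\ K_s(-Y_0)\ \subset\ K_s(-Y_0+Y_\infty)\ \xleftarrow[\sim]{\ f\ }\ K_{s+1}.\]
On the two quotient complexes the residue of the connection is $s+1$, respectively $-s-1$, and the residue is homotopic to zero. So we get an isomorphism $\iota_s:R\Gamma(K_{s+1})\cong R\Gamma(K_s)$ over $\bc[s,(s+1)^{-1}]$. Its determinant is a unit of this ring.

For integers $n\ge0$ put $I_n(\alpha)=(\int_{\Delta_y}f^n\alpha)_y$ on $H^m(K_n)$. Then $I_{n+1}=I_n\circ\iota_n$. Hence $I_n$ is an isomorphism, and the number $\Pi(n)$ which it defines satisfies
\begin{equation}\label{difference}\Pi(n)=\Pi\cdot a^n\,(n!)^k\end{equation}
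for some $a\in\bc^\times$ and $k\in\bz$.

Now put $h=1/s$ and $K'_h=(\M^\bullet,h\nabla+\omega)$. Multiplication by $s^i$ on $\M^i$ identifies $K'_h$ with $K_s$, and acts on $\lambda$ by a power of $s$. The fibre at $h=0$ of the perfect complex $R\Gamma(K'_h)$ is $\F_\Sigma[-m]$. So near $h=0$ this complex is a vector bundle placed in degree $m$. We may choose a basis represented by Dolbeault cocycles $\sum_i\alpha_j^{i,m-i}(h)$, polynomial in $h$, such that the vectors $(\alpha_j^{m,0}(0)(y))_y$ form a given basis of $\F_\Sigma$.

The corresponding cocycles for $K_n$ are $\sum_in^i\alpha_j^{i,m-i}(1/n)$. By \eqref{laplace} their integrals against $f^n$ over $\Delta_y$ are
\[f(y)^nn^{m/2}\big(c_y\,\alpha_j^{m,0}(0)(y)+o(1)\big).\]
The element of $\lambda^{(-1)^m}$ defined by our basis is continuous at $h=0$. Therefore, for some $w\in\frac12\bz$,
\[\Pi(n)=n^w\prod_y\big(f(y)^nc_y\big)^r\cdot(1+o(1)).\]
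Comparison with \eqref{difference} gives successively $k=0$, $a=\prod f(y)^r$, $w=0$ and $\Pi=\prod c_y^r$.\end{proof}

\subsection{Reduction to arithmetic curves}
Let $G_0$ be the Grothendieck group of $G$-equivariant coherent sheaves on $\X\otimes\bz_{(\ell)}$. The Sylow $\ell$-subgroups act freely on this scheme. Hence the cohomology of such a sheaf is perfect over $\bz_{(\ell)}[G]$, and perfect over $\bF_\ell[G]$ if the sheaf is killed by $\ell$. By d\'evissage, a bounded coherent complex $\kappa$ supported over $\ell$ determines a virtual projective character $\Phi_\kappa$ of $\bz_\ell[G]$. It lifts the Brauer character of $R\Gamma(\kappa)$, and
\begin{equation}\label{torsion}[R\Gamma(\kappa),0]\equiv\ell^{-\langle\Phi_\kappa,\cdot\rangle},\end{equation}
where $0$ denotes the trivialization given by acyclicity. Let $\mathcal B$ be the quotient of $G_0\times\cH/U$ by the pairs $(\kappa,\ell^{-\langle\Phi_\kappa,\cdot\rangle})$ and $(0,c^{\deg})$.

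Suppose given a bounded equivariant coherent complex $\mathcal N$ on $X$, a perfect $\bz[G]$-complex $B$, and an isomorphism $\lambda$ between the determinants of $R\Gamma(\mathcal N)\otimes\bc$ and $B\otimes\bc$. Choose an extension $\xi$ of $\mathcal N$ to $\X\otimes\bz_{(\ell)}$ and form the pair $(\xi,[R\Gamma(\xi)\oplus B[1],\lambda])$. Two extensions differ by complexes supported over $\ell$. By \eqref{torsion}, the class of the pair in $\mathcal B$ is therefore well defined, and it is additive in exact triangles.

For a smooth proper variety $Y'$ over $Y$, put $X'=X\times_YY'$. We denote by $\langle Y'\rangle\in\mathcal B$ the class given by the direct image of $\bigoplus\Omega^i_{X'}[-i]$, the complex $R\Gamma(X'(\bc),\bz)$, the Hodge filtration and the comparison isomorphism. Thus
\[\langle Y\rangle=(\xi_\X,\cP(\X)),\qquad\xi_\X:=\sum_{i=0}^{d-1}(-1)^i[L{\wedge}^iL_{\X/\bz}].\]
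For a closed point $y\in Y$ let $\Z_y$ be the normalization of $\Spec(\bz)$ in $X_y$. It maps to $\X$, so $G$ acts tamely on it, and $\langle y\rangle=(\co_{\Z_y},\cP(\Z_y))$. Let $V(y)$ be the analogue of $V$ for $X_y$.

\begin{prop}\label{reduction} There is a zero cycle $\sum n_yy$ on $Y$ with the following properties.
\begin{itemize}
\item[a)] $\langle Y\rangle=\sum n_y\langle y\rangle$ in $\mathcal B$.
\item[b)] For $\chi$ of degree $0$ one has $\det V_\chi=\prod\det V(y)_\chi^{n_y}$. The same holds if cohomology is taken over any number field $K$ over which $Y$ is given. In particular $\det V_\chi(\sigma)\approx1$ for each Galois automorphism $\sigma$.
\end{itemize}\end{prop}

\begin{proof} We use two relations. First, if $\tilde Y'$ is the blowup of $Y'$ along a smooth $A$ of codimension $c$, then
\begin{equation}\label{blowup}\langle\tilde Y'\rangle=\langle Y'\rangle+(c-1)\langle A\rangle.\end{equation}
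Indeed, the usual decomposition of the filtered de Rham complex of a blowup is $\co$-linear on graded pieces. It agrees with the Betti decomposition up to powers of $2\pi i$. Here and below, all complexes have the class of a free module, since $G$ acts freely on $X$. So these powers, and all signs from the determinant formalism, contribute only factors $c^{\deg}$.

Second, let $f:Y'\to\mathbb P^1$ be as in the previous subsection and defined over $\bq$. Then
\begin{equation}\label{lefschetz}\langle Y'\rangle=\langle Y_0\rangle+\langle Y_\infty\rangle+(-1)^m\langle\Sigma\rangle.\end{equation}
To see this, the restriction sequence for $Y_0$ and the residue sequence for $Y_\infty$ show that $\langle Y'\rangle-\langle Y_0\rangle-\langle Y_\infty\rangle$ is the class attached to $(\M^\bullet,\nabla)$, where $\F$ is the local system of the torsor $X'$. The Betti lattice $R\Gamma(X'-X_\infty,X_0;\bz)$ is dual to the free $\bz[G]$-module on the lifted thimbles. Choose the bases of the $\Omega^m_y$ rationally on $\Sigma$. The Koszul complex then identifies the coherent datum with that of $\Sigma$, shifted by $m$. By Prop. \ref{pencil}, applied to each $\F_\chi$, the two isomorphisms of determinants differ by $(\prod c_y)^{(-1)^m\deg}$. This proves \eqref{lefschetz}.

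Any smooth proper $Y'$ becomes projective after blowups with smooth centres, by Hironaka. One more blowup turns a Lefschetz pencil into a morphism $f$ as above. Induction on the dimension now gives a).

The classes $c_{\mathrm{top}}(T_{Y'})$, pushed forward to $CH_0(Y)$, also satisfy \eqref{blowup} and \eqref{lefschetz}. So our cycle represents $c_{\mathrm{top}}(T_Y)$. For a smooth projective variety over a finite field and a virtual local system $\F$ of rank $0$, one has $\det(F|R\Gamma(\F))=\det\F(c_{\mathrm{top}}(T))$ \cite{Sa84,Sa93}. With Chebotarev's theorem this gives b) for projective $Y$. The blowup formula gives the general case.\end{proof}

\section{Fixed point formulas for derived de Rham cohomology}\label{fixed}

In this section $g\ne1$ has order prime to $\ell$, and we base change $\X$ to the Witt ring $W(\bar\bF_\ell)$. The fixed scheme $\X^g$ is regular with empty generic fibre. So it is smooth and proper over $\bar\bF_\ell$.

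By Thomason's concentration theorem \cite{Th}, direct image from $\X^g$ is bijective on $\langle g\rangle$-equivariant Grothendieck groups localized at $g$. Composing its inverse with the Brauer trace of $g$ on cohomology, we get a homomorphism $\Theta_g:G_0\to\bc$. By construction it commutes with proper direct images, and $\Theta_g(\kappa)=\Phi_\kappa(g)$ for $\kappa$ supported over $\ell$. Hence
\begin{equation}\label{functional}(\xi,x)\mapsto\Theta_g(\xi)+\nu(x)(g)\quad\text{is well defined on }\mathcal B.\end{equation}
The self-intersection formula gives
\[\Theta_g(\xi)=\sum_Z\Tr\big(g\,|\,R\Gamma(Z,\xi|_Z\cdot\lambda_{-1}(N)^{-1})\big),\]
where $Z$ runs through the components of $\X^g$ and $N$ is the conormal bundle of $Z$. All this applies as well to a smooth proper $\bF_\ell$-scheme $E$ with tame action.

Put $b(\zeta)=(1-\zeta)^{-1}$ for $\zeta\ne1$, and $b(1)=1/2$. For a closed point $x\in\X^g$ let
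\[\beta(x)=\sum_\zeta b(\zeta),\]
summed over the Teichm\"uller lifts of the $d$ eigenvalues of $g$ on $\mathfrak m_x/\mathfrak m_x^2$. Integrals are taken with respect to the Euler characteristic with compact support. Let $C^r$ be the cone of the duality map $L{\wedge}^rL_{\X/\bz}\to R\underline{\Hom}(L{\wedge}^{d-1-r}L_{\X/\bz},\omega_{\X/\bz})$, as in \cite[Thm. 3.3]{FM20}.

\begin{lem}\label{theta} We have
\[\Theta_g(\xi_\X)=\int_{\X^g}\beta,\qquad\Theta_g(C^r)=(-1)^{r+1}\eu(\X^g),\qquad
\Theta_g\Big(\sum(-1)^ii\,\Omega^i_E\Big)=\int_{E^g}\sum_{\zeta}(1-b(\zeta)),\]
where the last sum is over the eigenvalues on the cotangent space of $E$.\end{lem}

\begin{proof} On a component $Z$ put $\mathcal T=\Omega_Z+N$, and let $\phi(z)$ be the trace of $g$ on the cohomology of $\lambda_{-z}(\mathcal T)/\lambda_{-1}(N)$. Then $\phi(1)=\eu(Z)$. Serre duality gives $\sum(-1)^ii\eu(Z,\Omega^i)=\frac12\dim Z\cdot\eu(Z)$, and the Chern character of $\lambda_{-1}(\Omega_Z)$ lies in top degree. So
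\[\phi'(1)=\eu(Z)\Big(\frac{\dim Z}2-\sum_{\zeta\ne1}\frac\zeta{1-\zeta}\Big)=\eu(Z)\sum_\zeta(1-b(\zeta)).\]
This proves the third formula.

For $\X$, the transitivity triangle gives $L_{\X/\bz}|_Z=\mathcal T-1$, with $\mathcal T$ of rank $d$. Hence $\omega_{\X/\bz}|_Z=\wedge^d\mathcal T$ and $L{\wedge}^rL_{\X/\bz}|_Z=\sum_{i\le r}(-1)^{r-i}\wedge^i\mathcal T$. It follows that
\[\xi_\X|_Z=\sum_i(-1)^i(d-i)\wedge^i\mathcal T,\qquad C^r|_Z=(-1)^{r+1}\lambda_{-1}(\mathcal T).\]
These classes contribute $d\phi(1)-\phi'(1)$ and $(-1)^{r+1}\phi(1)$ respectively.\end{proof}

\begin{prop}\label{periodval} For every tame action, $\cP(\X)\in\cV/U$ and $\nu(\cP(\X))(g)=-\int_{\X^g}\beta$.\end{prop}

\begin{proof} By Prop. \ref{reduction}, \eqref{functional} and Lemma \ref{theta} we may assume that $\X=\Z$ has dimension one. Over a large finite tame extension $\co$ of $\bz_\ell$, the normalization of $\Z\otimes\co$ is a trivial $G$-torsor, by Abhyankar's lemma. Its period is $\approx1$. So $\cP(\Z)$ is given, up to $\approx$, by the index of $\co_\Z\otimes\co$ in its normalization. This index lies in $\cV$ by the d\'evissage used for \eqref{torsion}.

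Consider a geometric point of $\Z$ over $\ell$ with inertia group of order $N$ and uniformizer $\varpi$. Over the integers of the base field, the comparison map sends $\varpi^a$, for $0\le a<N$, to an eigenfunction of the inertia group multiplied by a power of a root of the uniformizer of the base. After summing over the embeddings of the base field with given reduction, this multiplier has valuation $a/N$. If $g$ fixes the point and has eigenvalue $\zeta\ne1$ on $\varpi$, the contribution to $\nu(\cP)(g)$ is thus $\sum_a\frac aN\zeta^a=-b(\zeta)$.\end{proof}

\begin{lem}\label{frobenius} For $E$ as above, the function $\chi\mapsto\det(F|R\Gamma(E_{\bar\bF_\ell},\bq_{\ell'})_\chi)$ is congruent modulo $U$ to $\ell^{\langle\Phi,\cdot\rangle}$, where $\Phi=\sum(-1)^ii\,\Phi_{\Omega^i_E}$.\end{lem}

\begin{proof} By the trace formulas we may use the Frobenius $\varphi$ on crystalline cohomology over $\bz_\ell$, which is perfect over $\bz_\ell[G]$. For $k>\dim E$, the map $\varphi/\ell^k$ is an isomorphism from the $k$-th step of the Nygaard filtration onto $W\Omega^\bullet_E$ \cite[\S8.1]{BMS}. The quotient by this step is filtered by the complexes $\tau^{\le i}\Omega_E^\bullet$ for $0\le i<k$. By the Cartier isomorphism and \eqref{torsion}, $\det\varphi$ is therefore $\ell$ raised to the virtual character
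\[k\sum(-1)^i\Phi_{\Omega^i}-\sum(-1)^i(k-i)\Phi_{\Omega^i}=\Phi.\qedhere\]\end{proof}

\section{The local constants and the conductor}\label{local}

\subsection{Free actions}
The following lemma is a weak form, valid on singular schemes, of the twist formulas in \cite{Sa84,UYZ}.

\begin{lem}\label{twist} Let $Z$ be proper over a finite field in case a), and over the integers of a local field in case b). Let $\F_\chi$ be the local systems attached to a $G$-torsor over $Z$, and let $\G$ be a constructible complex of $\bar\bq_{\ell'}$-Weil sheaves on $Z$. As functions of $\chi$,
\[\text{a)}\quad\det(-F|R\Gamma(Z_{\bar s},\G\otimes\F_\chi))\approx1,\qquad\qquad\text{b)}\quad\epsilon_0(R\Gamma(Z_{\bar\eta},\G\otimes\F_\chi),\psi)\approx1.\]\end{lem}

\begin{proof} We first show that a) for the special fibre implies b). We have $R\Psi(\G\otimes\F_\chi)=R\Psi(\G)\otimes\F_\chi$. Inertia acts through a finite quotient on the simple constituents of $R\Psi(\G)$. By Clifford theory, each constituent is induced from an unramified extension of the base, over which it has the form $\rho\otimes\G'$. Here $\rho$ is a representation of the Weil group and $\G'$ is a Weil sheaf on the special fibre.

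Put $M_\chi=R\Gamma(Z_{\bar s},\G'\otimes\F_\chi)$. This representation is unramified, so
\[\epsilon_0(\rho\otimes M_\chi)=\epsilon_0(\rho)^{\dim M_\chi}\det(F|M_\chi)^a\]
for an integer $a$ depending only on $\rho$ and $\psi$ \cite[5.5]{De}. By Deligne's theorem on Euler characteristics \cite{Il}, $\dim M_\chi=\chi(1)\dim M_\one$. So b) follows from a) and the inductivity of $\epsilon_0$ in degree $0$.

We prove a) by induction on $\dim Z$, the case of dimension $0$ being clear. By additivity and induction, we may replace $Z$ by an integral scheme birational to one of its components and admitting a surjection $f$ to $\mathbb P^1$. Apply Laumon's product formula \cite{La} to $Rf_*(\G\otimes\F_\chi)$. Up to a factor $c^{\deg}$, it writes the inverse of our determinant as a finite product of quotients of terms of type b) by terms of type a). These involve only fibres of $f$, which have smaller dimension.\end{proof}

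\subsection{Fibres with normal crossings}
From now on we assume (T). We recall three facts about tame representations of the Weil group of a finite extension $K'$ of $\bq_p$, with residue field $k$.

\begin{itemize}
\item[(G1)] Let $\psi'$ be trivial on the maximal ideal but not on $\co_{K'}$. Then $\epsilon_0(M,\psi')$ depends only on the restriction of $M$ to inertia. It is a product of Gauss sums, which lie in a field generated by roots of unity of order not divisible by $p^2$ \cite[\S5]{De}.
\item[(G2)] (Stickelberger) Let $p=\ell$ and $\dim M=0$. For $\iota:k\to\bar\bF_\ell$ let $\omega_{N,\iota}$ be the Teichm\"uller lift, via $\iota$, of the character $\tau\mapsto\tau(\pi^{1/N})/\pi^{1/N}$ of inertia. Then $v(\epsilon_0(M,\psi'))$ is the sum, over all $\iota$ and all characters $\omega_{N,\iota}^a$ occurring in $M$, counted with multiplicity, of the fractional parts of $a/N$.
\item[(G3)] (Taylor) If $p\ne\ell$ and $\rho$ is a tame homomorphism from the Weil group to $G$, then $\chi\mapsto\epsilon_0(\chi\circ\rho,\psi)$ lies in $U^t\cdot(\bc^\times)^{\deg}$. See \cite{Ta} and \cite[Thm. 31]{Fr}.
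\end{itemize}

\begin{prop}\label{epsilon} Let $n\in\bz$.
\begin{itemize}
\item[a)] If $p\notin S\cup\{\ell\}$, then $\epsilon_p(n)\approx1$.
\item[b)] If $p\in S$, then $\epsilon_{0,p}(n)\in U^t\cdot(\bc^\times)^{\deg}$.
\item[c)] One has $\epsilon_\ell(d)\in\cV$, and $\nu(\epsilon_\ell(d))(g)=\int_{\X^g}\beta$ for $g\ne1$ of order prime to $\ell$.
\end{itemize}\end{prop}

\begin{proof} Since $\dim V_\chi=\chi(1)\dim V_\one$, inductivity in degree $0$ lets us treat each $\fp\mid p$ of $K$ separately, with $V$ and $W$ now taken over $K_\fp$. If the action over $\fp$ is free, then $\epsilon_0\approx1$ and $w\approx1$ by Lemma \ref{twist}, and there are no fixed points. This proves a) and disposes of these places in b) and c).

Suppose then that the fibre is $\sum N_iD_i$ as in (T). The nearby cycles are tame. At a geometric point $x$ lying on exactly $k$ of the $D_i$ one has
\[R^q\Psi_x=R^0\Psi_x\otimes\wedge^q\big(\bq_{\ell'}(-1)^{k-1}\big)\]
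by \cite[I, 3.3]{SGA7} and absolute purity. The inertia group $I$ and the stabilizer of $x$ act trivially on the second factor. Let $D^\circ$ be the locus where $k=1$. For $x\in D^\circ\cap D_i$, the stalk $R^0\Psi_x$ is the space of functions on the $N_i$ values of a local equation $z$ of $D_i$ with $z^{N_i}=\pi$. The stabilizer of $x$ acts faithfully on the conormal line of $D_i$, because fixed loci do not meet the generic fibre. So it permutes these values freely.

For $g\in G$ and $\tau\in I$ we claim that
\begin{equation}\label{acampo}\Tr(g\tau|V)=\int_{(D^\circ)^g}\Tr(g\tau|R^0\Psi_x).\end{equation}
If $p$ divides the order of $g$, then $g$ has no fixed point on the proper special fibre, and both sides vanish. Otherwise $g\tau$ acts with order prime to $p$ on the tame covers of the strata which represent $R^0\Psi$. Its trace on their cohomology is the Euler characteristic of its fixed locus \cite[Thm. 3.2]{DL}. The strata with $k\geq2$ cancel in the alternating sum over $q$. This proves \eqref{acampo}.

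By Prop. \ref{reduction} b), replacing the additive character by $\psi'$, or twisting by $|\cdot|^n$, changes $\epsilon_0(V_\chi)$ only by a factor $\approx1$. So (G1) applies and only $V|_{G\times I}$ matters.

\emph{Proof of b).} Stratify $D^\circ/G$ by irreducible normal pieces on which the conjugacy class of the stabilizer is constant. On each piece choose a zero cycle whose degree on every geometric component is the Euler characteristic of that component; this is possible by the Lang--Weil estimates. Let $\sum n_uu$ be the sum of these cycles, and put $M_u=\bigoplus_xR^0\Psi_x$, where $x$ runs through the geometric points above $u$.

The covers of the pieces are tame at infinity, so Euler characteristics are multiplicative in them \cite{Il}. Hence \eqref{acampo} gives $V=\sum n_uM_u$ as representations of $G\times I$. Each $M_u$ is the permutation representation of a finite set on which $G$ acts freely and the Weil group acts tamely. So $M_{u,\chi}$ is a sum of representations induced from some $\chi\circ\rho$ as in (G3). This proves b).

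\emph{Proof of c).} Now $p=\ell$. By \eqref{acampo}, the multiplicity space in $V$ of a character of $I$ is a virtual character of $G$ vanishing on $\ell$-singular elements. It is therefore virtually projective, and (G1) gives $\epsilon_0\in\cV$. Moreover $W$ is the alternating sum of the cohomologies of the smooth $G$-schemes $D_J=\bigcap_{i\in J}D_i$, $J\ne\emptyset$. So $w\in\cV$ by Lemma \ref{frobenius}.

We write the two valuations as integrals over $\X^g$ and compare the integrands at a point $x$. Let $x$ lie on the $D_i$ with $i\in J_x$. Let $\zeta_i$ be the eigenvalue of $g$ on the conormal line of $D_i$, and let $\zeta'$ run through the remaining eigenvalues.

If $J_x=\{i\}$, put $N=N_i$. On the function $z^a$ in $R^0\Psi_x$, the element $g$ acts by $\zeta_i^a$ and inertia acts by $\omega_N^{-a}$. By \eqref{acampo} and (G2), the integrand for $\nu(\epsilon_0)(g)$ is
\[\sum_{a=1}^{N-1}\Big(1-\frac aN\Big)\zeta_i^a=b(\zeta_i)-1.\]
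If $|J_x|\ge2$, this integrand is $0$.

By Lemmas \ref{frobenius} and \ref{theta}, the integrand for $\nu(w(d)^{-1})(g)$ is
\[d-\sum_{\emptyset\ne J\subseteq J_x}(-1)^{|J|-1}\Big(\sum_{\zeta'}(1-b(\zeta'))+\sum_{i\in J_x-J}(1-b(\zeta_i))\Big).\]
This equals $1+\sum_{\zeta'}b(\zeta')$ if $|J_x|=1$, and $\beta(x)$ if $|J_x|\ge2$. In both cases the two integrands add up to $\beta(x)$.\end{proof}

\subsection{The conductor and duality}
One has $\epsilon_p(\chi,s)=\epsilon_p(\chi,0)p^{-a_p(\chi)s}$, where
\[a_p(\chi)=\Sw_pV_\chi+\dim V_\chi-\dim W_{p,\chi}.\]
The Swan conductor is proportional to $\chi(1)$. Indeed, at a place of type a) in (T) this follows by applying Lemma \ref{twist} b) to two Tate twists, and at a place of type b) the representation is tame over $K_\fp$. Similarly $a_p$ is proportional to $\chi(1)$ for $p\notin S\cup\{\ell\}$. Therefore
\begin{equation}\label{shift}\epsilon_f(n)w_S(n)\equiv\ell^{(d-n)a_\ell}\,\epsilon_f(d)w_S(d).\end{equation}

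For the regular character we use Bloch's conductor formula, proved by Beraldo and Pippi \cite{BP}. With the normalization of \cite[Def. 3.2]{FM20}, it states that
\begin{equation}\label{bloch}A(\X)=\prod_pp^{a_p(\mathrm{reg})}.\end{equation}

\begin{prop}\label{conductor} For all $r\in\bz$ one has $[R\Gamma(\X,C^r),0]^{-1}\equiv\ell^{(-1)^ra_\ell}$.\end{prop}

\begin{proof} By \eqref{torsion} we must show that $\Phi_{C^r}=(-1)^r\sum_\chi a_\ell(\chi)\chi$. At $g=1$ this is Saito's theorem $\chi^\times R\Gamma(\X,C^r)=A(\X)^{(-1)^r}$ \cite[Thm. 3.3]{FM20}, combined with \eqref{bloch}. At $g\neq1$ the right side is $(-1)^{r+1}\Tr(g|W_\ell)$. If $g$ is $\ell$-singular, this vanishes, as does the left side. Otherwise it is $(-1)^{r+1}\eu(\X^g)$ by \cite[Thm. 3.2]{DL}, and Lemma \ref{theta} applies.\end{proof}

Finally put $M_p(n)=R\Gamma(I_p,V(n))$. Absolute purity and Poincar\'e duality give an exact triangle
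\begin{equation}\label{purity}W_p(n)\to M_p(n)\to W'_p,\qquad W'_p:=W_p(d-n)^*[1-2d].\end{equation}
The local functional equation \cite[5.7]{De} reads
\[\epsilon_{0,p}(\chi,n)\,\epsilon_{0,p}(\bar\chi,d-n)=\pm\det(-F|M_p(n)_\chi).\]
By \eqref{purity} the right side is $\pm w_p(\chi,n)w_p(\bar\chi,d-n)$. So
\begin{equation}\label{selfdual}\epsilon_f(n)\,\epsilon_f(d-n)^\#=\pm1.\end{equation}

\section{The main result}\label{main}

\begin{proof}[Proof of Theorem \ref{thm:period}] Put
\[u=\cP(\X)\,\epsilon_f(d)\,w_S(d)\,(2\pi i)^{-t\deg}.\]
We have $\epsilon_fw_S=\epsilon_\ell\prod_{p\in S}\epsilon_{0,p}\prod_{p\notin S\cup\{\ell\}}\epsilon_p$. So Props. \ref{periodval} and \ref{epsilon} show that $u\in\cV$, and that $\nu(u)(g)=0$ for $g\ne1$ of order prime to $\ell$.

Next we check Galois invariance on characters of degree $0$. By Prop. \ref{reduction} a), on such characters $\cP(\X)$ is represented by $\ell^{\langle\Phi,\cdot\rangle}\prod\cP(\Z_y)^{n_y}$, with $\Phi$ a virtual projective character of $\bz_\ell[G]$. Represent $\cP(\Z_y)$ using $\bz_{(\ell)}[G]$-bases. An automorphism $\sigma$ of $\bc$ permutes the complex points of $\Z_y$, and so multiplies $\cP(\Z_y)$ by $\det V(y)_\chi(\sigma)^{-1}$.

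On the other hand, $\sigma$ fixes each $w_p(d)$. It replaces $\psi_p(x)$ by $\psi_p(\kappa_px)$, where $\kappa_p\in\bz_p^\times$ is the value of the cyclotomic character at $\sigma$. Hence it multiplies $\epsilon_f(d)$ by $\prod_p\det V_\chi(\kappa_p)=\det V_\chi(\sigma)$. By Prop. \ref{reduction} b) these factors cancel. Lemma \ref{criterion} now gives
\[u\equiv u(\one)^{\deg}.\]

It remains to show that $u(\one)\in\bz_\ell^\times$. Let $P\in\bc^\times/\pm1$ be the period of $Y$ with respect to the $G$-invariants of the integral de Rham and Betti complexes. The number
\[u_1=P\,\epsilon_f(\one,d)\,(2\pi i)^{-t}\]
does not depend on $\ell$. We have $u(\one)=u_1w_S(\one,d)$, and the second factor is a rational $\ell$-adic unit.

By \cite[Lemma 5.2]{FM20}, $\cP(\X)(\mathrm{reg})^2=\pm(2\pi i)^{2t|G|}A(\X)^d$. By \eqref{bloch} and \eqref{selfdual}, $\epsilon_f(\mathrm{reg},d)^2=\pm A(\X)^{-d}$. So $v(u(\mathrm{reg}))=0$, and therefore $v(u_1)=0$. This holds for every $\ell$. Poincar\'e duality on $Y$ and \eqref{selfdual} show that $u_1^2\in\bq$. Hence $u_1^2=\pm1$.

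Finally, Poincar\'e duality gives $\det V_\one=\delta\cdot\chi_{\mathrm{cyc}}^{-t}$ with $\delta^2=1$. Complex conjugation $c$ multiplies $P$ by $\det V_\one(c)=\delta(c)(-1)^t$. It multiplies $\epsilon_f(\one,d)$ by $\prod_p\delta_p(-1)=\delta(c)$, and $(2\pi i)^{-t}$ by $(-1)^t$. So $u_1$ is real, and $u_1=\pm1$.\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:x}] Let $d_\pm(\chi)$ be the Euler characteristic of the $\pm$-eigenspace of $G_\br$ on $R\Gamma(X(\bc),\bq(n))_\chi$. Put $t_H=(t-n\eu(Y(\bc)))\deg$. The description of $\xi_\infty$ in \cite[Lemma 5.1]{FM20} consists of $G$-equivariant maps. It writes $x_\infty(n)^2$ as a product of a Betti factor, a de Rham factor and a period, which we compute in turn.

The Betti factor is $(2\pi i)^{d_-}2^{d_+-d_-}$. For odd $\ell$, the two eigenspaces are perfect direct summands of $R\Gamma(X(\bc),\bz_\ell(n))$. So only the power of $2\pi i$ occurs, and $2^{d_+-d_-}\in U$. For $\ell=2$, the exact triangles in the proof of \cite[Cor. 2.18]{FM20} are triangles of perfect $\bz[G]$-complexes, since $G$ acts freely on $\X_\infty$. Their error term $R\Gamma(X(\br),\bF_2)[-n]$ has the class of $(-1)^n\eu(X(\br))/|G|$ copies of $\bF_2[G]$. This number times $\chi(1)$ is $d_+(\chi)-d_-(\chi)$, by the Lefschetz formula.

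The de Rham factor is obtained, as in \cite[Cor. 3.9]{FM20}, from the complexes $R\Gamma(\X,C^r)$ for $r$ between $n$ and $d$. By Prop. \ref{conductor} it is $\ell^{(n-d)a_\ell}$. The period relative to $\bz(n)$ is $(2\pi i)^{-n\eu(Y(\bc))\deg}\cP(\X)$.

Using Thm. \ref{thm:period} and \eqref{shift} we obtain
\[x_\infty(n)^2\equiv\pm\frac{(2\pi i)^{d_-+t_H}\,2^{d_+-d_-}}{\epsilon_f(n)\,w_S(n)}.\]
Since the action on $X$ is free, $\eu(X,\Omega^i)_\chi=\chi(1)\eu(Y,\Omega^i)$. So \cite[Lemmas 4.1 and 4.3]{FM20}, applied to the $\chi$-components, give
\[\frac{L^*_\infty(n)}{L^*_\infty(d-n)^\#}\left(\frac{C(n)}{C(d-n)}\right)^{\deg}=\pm(2\pi)^{d_-+t_H}\,2^{d_+-d_-}.\]
The constant $\epsilon_\infty$ is $i^{q-p+1}$ for a Hodge structure of type $\{(p,q),(q,p)\}$ with $p<q$. In type $(p,p)$ it is $1$ or $i$, according as $G_\br$ acts by $(-1)^p$ or by $(-1)^{p+1}$. In each case it equals $\pm i^{-d_--t_H}$, and the theorem follows.\end{proof}

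\begin{proof}[Proof of Theorem \ref{thm:fe}] We claim that
\begin{equation}\label{lines}[\Delta(d-n),\lambda_\infty]^\#\equiv\pm[\Delta(n),\lambda_\infty]\cdot x_\infty(n)^{-2}\cdot w_S(n)^{-1}.\end{equation}
Suppose first that $S=\emptyset$. Artin--Verdier duality and the triangles for $\X_\infty\subset\overline\X$ give an isomorphism
\[\det\Delta(n)\otimes\det\Xi(n)\cong{\det}\big(\Delta(d-n)^*\big)^{-1}\]
over $\bz_\ell[G]$. Its compatibility with $\lambda_\infty$ and $\xi_\infty$ is \cite[Prop. 5.29]{FM18}. All maps in that statement are equivariant, so it holds up to sign on each $\chi$-component. This proves \eqref{lines} in this case.

In general, duality on $\overline\X$ and the local duality \eqref{purity} give duality on the complement of the fibres over $S$. The left side of the displayed isomorphism then acquires, for each $p\in S$, the determinant of
\[R\Gamma(X_{\bq_p},\bz_\ell(n))=\Fib(1-F|M),\qquad M=R\Gamma(X_{\bq_p^{ur}},\bz_\ell(n)).\]
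The complex $M$ is a perfect $\bz_\ell[G]$-lattice in $M_p(n)$. So the trivialization given by the identity of $M$ has trivial class, and $\det(-F|M)\in U$.

The trivialization induced by our two conventions for $\lambda_\infty$ is read off from \eqref{purity}. On $\Fib(1-F|W_p(n))$ it is again given by the identity. On the third term it is dual to the trivialization of $\Fib(1-F|W_p(d-n))$. So it is given by the identity for the presentation $\Fib(1-F^{-1}|W'_p)$. Since $1-F=-F(1-F^{-1})$, the local term has class
\[\det(-F|W'_p)=\det(-F|M)\,w_p(n)^{-1}\equiv w_p(n)^{-1}.\]
This proves \eqref{lines}.

Conjecture \ref{conj:fe} gives
\[\frac{L^*(d-n)^\#}{L^*(n)}=\pm\frac{L^*_\infty(n)}{\epsilon(n)\,L^*_\infty(d-n)^\#}.\]
Together with \eqref{lines} this yields
\[\frac{T(d-n)^\#}{T(n)}\equiv\pm\frac{x_\infty(n)^{-2}}{\epsilon(n)\,w_S(n)}\cdot\frac{L^*_\infty(n)}{L^*_\infty(d-n)^\#}\cdot\left(\frac{C(n)}{C(d-n)}\right)^{\deg},\]
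which is $\pm1$ by Thm. \ref{thm:x}.\end{proof}

\end{document}
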